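# A sum rule and wave-function-independent bounds for the strong decays of X\*(3860), X(3872), X(3915) and X(3930)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark-model widths of the 2P charmonia depend strongly on the node of the wave function. We derive constraints in the $^3P_0$ model that need neither a specific wave function nor the pair-creation strength. A sum rule with an explicit remainder expresses the threshold coupling of $\chi_{c1}(2P)$ to $D\bar D^*$ through three partial widths of $\chi_{c0}(2P)$ and $\chi_{c2}(2P)$. For a wide class of one-node wave functions we prove an inequality between this coupling and the two total widths, with an optimal constant. If X(3915) and X(3930) are the 2P scalar and tensor, then for a local transition operator and free final mesons the $c\bar c$ probability in a bound X(3872) is below 1/3. It is below 15% if the $D\bar D$ branching fraction of X(3930) exceeds 13%.

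## 1 Introduction

In 2020 the LHCb Collaboration resolved a scalar and a tensor resonance near 3.92 GeV in $B^+\to D^+D^-K^+$ [1]. They are now identified with X(3915) and X(3930) [2]. That analysis did not require X\*(3860), the broad scalar reported by Belle [3]. There are thus two candidates for $\chi_{c0}(2P)$; see Table I.

Yu, Wang and Li [4] studied these states in the $^3P_0$ model with oscillator wave functions. They assigned X\*(3860) to $\chi_{c0}(2P)$, X(3872) to $\chi_{c1}(2P)$, and both X(3915) and X(3930) to $\chi_{c2}(2P)$. Their tensor width of 1–3 MeV is, however, more than ten times below the present value.

The scalar remains disputed. Guo and Meißner argued that X(3915) is too narrow to be $\chi_{c0}(2P)$ [5]. Duan *et al.* showed that the radial node can reduce the width to 23 MeV [6]. Recent coupled-channel calculations instead obtain a scalar near 3860 MeV [7] or find no counterpart of X(3915) [8].

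For X(3872), coupled-channel models [7,9,10] and Born–Oppenheimer calculations [11,12] give a mainly open-charm state. From its line shape, LHCb bounded the compact component by 33% [13], and a later combined fit gives a few percent [14].

**Table I.** Experimental input [2,3]. The limit on the binding energy $B$ is at 90% confidence, as quoted in [12].

| State | Mass (MeV) | Width (MeV) | $J^{PC}$ |
|---|---|---|---|
| X\*(3860) | $3862^{+26+40}_{-32-13}$ | $201^{+154+88}_{-67-82}$ | $0^{++}$ |
| X(3915) | $3922.1\pm1.8$ | $20\pm4$ | $0^{++}$ |
| X(3930) | $3922.5\pm1.0$ | $35.2\pm2.2$ | $2^{++}$ |
| X(3872) | $B<0.2$ below $D^0\bar D^{*0}$ | | $1^{++}$ |

Each of the model calculations above fixes the wave functions or the potentials. The closest general results are the decay ratios of Braaten and Bruschini [15], which apply when the kinetic energies greatly exceed the spin splittings. That condition fails for these states.

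Here we relate *different* partial waves at *different* momenta, and we constrain a whole class of wave functions at once. To our knowledge Theorems 1 and 2 are new. Section 2 sets up the model, Section 3 proves and applies the results, and Section 4 concludes.

## 2 The decay model

We use the $^3P_0$ model [16] with three assumptions:

1. The three $\chi_{cJ}(2P)$ share a radial function $\mathcal R(r)$, and $D$ and $D^*$ share a wave function $\phi$.
2. The mesons do not interact except through the $c\bar c$ level.
3. Measured widths are identified with golden-rule widths at the physical masses, as in [4,6], and open charm saturates the tensor width.

Put $h=m_c/(m_c+m_q)$ and $\epsilon=1-h$. For mesons of momentum $\mathbf p=p\,\mathbf n$, the spatial overlap is
$$I_{ij}=\int d^3k\;\psi_i(\mathbf k+\mathbf p)\,\phi^2(\mathbf k+\epsilon\mathbf p)\,k_j .$$
Define $F(r)=\int d^3q\,e^{-i\mathbf q\cdot\mathbf r}\phi^2(q)$ and $G=-F'$. A positive, decreasing meson wave function gives $G\ge0$. Fourier transforming $\psi_i$ and integrating over angles gives
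$$I_{ij}\propto\tfrac13\delta_{ij}\,\mathcal S-(n_in_j-\tfrac13\delta_{ij})\,\mathcal D,$$
$$\mathcal S\propto\!\int\! r^2dr\,\mathcal R\,[Gj_0(hpr)-\epsilon pFj_1(hpr)],\qquad
\mathcal D\propto\!\int\! r^2dr\,\mathcal R\,[Gj_2(hpr)+\epsilon pFj_1(hpr)].\tag{1}$$
These integrals agree with Eq. (4) of [17].

Set $P=600$ MeV, $p=tP$, $z=hPr$ and $w(z)\propto r^2\mathcal R G$. With $A(z)=j_0+j_2=3j_1/z$, define
$$s_t=\int_0^\infty w\,j_0(tz)\,dz,\qquad d_t=\int_0^\infty w\,j_2(tz)\,dz,\qquad a_t=s_t+d_t .$$
Then
$$\mathcal S_t=s_t-\eta t^2a_t,\qquad \mathcal D_t=d_t+\eta t^2a_t\tag{2}$$
holds in two cases.

- **Local transition, $\eta=0$.** The recoil terms proportional to $\epsilon$ are absent and $G\ge0$ is arbitrary. This includes the heavy-quark limit with any string-breaking potential of fixed sign [15,17].
- **Finite quark masses.** For $\phi\propto e^{-R_D^2q^2/2}$ one has $G=rF/2R_D^2$, and Eq. (2) is exact with $\eta=\frac23\epsilon hP^2R_D^2$. The parameters of [4] give $\eta=0.06$, and those of [18] give $\eta=0.14$.

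In both cases $\mathcal R$ is arbitrary.

Let $\chi_{ik}$ be the polarization tensor, with $k$ the heavy-spin index, and put $M_{kj}=\chi_{ik}I_{ij}$. The $D\bar D$ amplitude is $\frac12\operatorname{tr}M$, and the $D\bar D^*$ amplitude is the antisymmetric part of $M$. Averaging over $\mathbf n$ gives the known spin weights [19]:
$$\begin{aligned}
\Gamma(\chi_{c0}\to D\bar D)&=t\,\mathcal S_t^2,&\Gamma(\chi_{c1}\to D\bar D^*)&=t\left(\tfrac43\mathcal S_t^2+\tfrac23\mathcal D_t^2\right),\\
\Gamma(\chi_{c2}\to D\bar D)&=\tfrac25t\,\mathcal D_t^2,&\Gamma(\chi_{c2}\to D\bar D^*)&=\tfrac65t\,\mathcal D_t^2 .
\end{aligned}\tag{3}$$
Charge states are summed. We have absorbed into $w$ the pair-creation strength and the phase-space factor $E_BE_C/M_A$, which varies by less than 2% here and is treated as constant.

At a mass of 3922 MeV, with isospin-averaged meson masses, the $D\bar D$ momentum is 599 MeV and the $D\bar D^*$ momentum is 300 MeV. We therefore take $t=1$ and $t=\frac12$ for these channels. X\*(3860) has $t=0.82$, and X(3872) has $t=0$. We write
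$$\Gamma_0=t\,\mathcal S_t^2,\qquad\Gamma_{D\bar D}=\tfrac25\mathcal D_1^2,\qquad\Gamma_{D\bar D^*}=\tfrac35\mathcal D_{1/2}^2,\qquad\Gamma_2=\Gamma_{D\bar D}+\Gamma_{D\bar D^*}.$$
The S-wave width of $\chi_{c1}$ is $g(p)\,p$, where
$$g(p)=\frac{4\mathcal S_{p/P}^2}{3P},\qquad g\equiv g(0)=\frac{4s_0^2}{3P}.\tag{4}$$

## 3 The results and discussions

### The sum rule

Since $A'=-3j_2/z$ and $A(0)=1$,
$$A(z)=1-3\int_0^1j_2(uz)\frac{du}{u},\qquad\text{hence}\qquad s_0=s_1+d_1+3\int_0^1d_u\frac{du}{u}.\tag{5}$$
The physical momenta $t=0,\frac12,1$ are the nodes of Simpson's rule for this integral.

**Theorem 1.** *For every $w$ with a finite sixth moment,*
$$s_0=s_1+\tfrac32d_1+4d_{1/2}+\Delta,\qquad|\Delta|\le\frac1{120960}\int_0^\infty z^6|w|\,dz.\tag{6}$$

*Proof.* We have $\Delta=\int wf\,dz$, where the Bessel series give
$$f=1-j_0(z)-\tfrac32j_2(z)-4j_2(z/2)=\sum_{n\ge3}(-1)^nc_nz^{2n},\qquad c_n=\frac{(2n+2)(n-3+8n/4^n)}{(2n+3)!}.$$
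Here $c_3=1/120960$, $c_4<c_3/29$, and $c_{n+1}<c_n/71$ for $n\ge4$. For $z\le7.6$ it follows that $0\le f+c_3z^6\le c_4z^8\le2c_3z^6$.

For $z>7.6$, use $|j_0+\frac32j_2|<0.15$ and $-0.14<j_2<0.31$. Since $j_2(z/2)\ge0$ up to $z=11.5$, we get $|f|<1.2$ in that range and $|f|<1.8$ beyond it. Both values are below $c_3z^6$ in their ranges. ∎

As a check, take an oscillator 2P function of radius $R$. Put $\alpha=1/2R^2+1/4R_D^2$, $\rho=\frac52\alpha R^2$ and $x=(hPt)^2/4\alpha$. Up to a common factor,
$$s_t=e^{-x}\left[\tfrac{15}4-\tfrac32\rho-(5-\rho)x+x^2\right],\qquad d_t=e^{-x}x\left(\tfrac72-\rho-x\right).$$
Table II shows that the sum rule holds to about 1%, although $s_0$ changes sign across the examples.

**Table II.** Radii are in GeV$^{-1}$, and $z_0$ is the node of $w$. The first two rows use the 2P and $D$ radii of [4], and the third uses those of [18].

| $R$ | $R_D$ | $h$ | $z_0$ | $s_1$ | $d_1$ | $d_{1/2}$ | $s_1+\frac32d_1+4d_{1/2}$ | $s_0$ |
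|---|---|---|---|---|---|---|---|---|
| 2.3 | 1.52 | 0.882 | 1.93 | −0.675 | 0.116 | 0.058 | −0.269 | −0.272 |
| 2.5 | 1.52 | 0.882 | 2.09 | −0.888 | 0.048 | 0.040 | −0.658 | −0.661 |
| 2.0 | 2.0 | 0.820 | 1.56 | 0.024 | 0.304 | 0.115 | 0.940 | 0.938 |

### Bounds from the total widths

The partial widths of X(3930) have not been measured separately. The node allows us to use the total width instead, with no remainder.

Call an integrable $w$ **admissible** if, after a choice of overall sign:

- $w\le0$ for $z<z_0$ and $w\ge0$ for $z>z_0$, with $0<z_0\le2.3$;
- $w$ is nonincreasing for $z\ge z_*=3.85$.

Thus the node lies within about $0.75\,{\rm fm}/h$, and the weight does not rise again beyond $1.27\,{\rm fm}/h$. The examples in Table II are admissible, since their outer maxima lie below $z=2.7$.

**Theorem 2.** *Let $w$ be admissible, and let $\chi_{c0}(2P)$ decay with momentum $tP$. Assume either $t=1$ and $0\le\eta\le\frac12$, or $\eta=0$ and $0.82\le t\le1$. Put*
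$$\beta=\frac{j_2(z_0)}{j_0(tz_0)},\qquad\beta_\eta=\frac{\beta+\eta(1+\beta)}{1-\eta(1+\beta)},$$
*and suppose that*
$$\Gamma_{D\bar D}>\tfrac25\beta_\eta^2\,\Gamma_0/t.\tag{7}$$
*Then $\Gamma_{D\bar D^*}\ge\frac3{32}\Gamma_{D\bar D}$, and*
$$\boxed{\left(1+\tfrac34\eta\right)\sqrt{\tfrac34gP}+\left(1-\tfrac34\eta\right)\sqrt{\Gamma_0/t}\;\ge\;\frac{10-3\eta}{\sqrt7}\,t^2\sqrt{\Gamma_2}.}\tag{8}$$
*For $\eta=0$ and $t=1$, the constant $10/\sqrt7$ is optimal. In that case, for all $p\le P/8$,*
$$\sqrt{\tfrac34g(p)P}\;\ge\;\frac{63}{64}\,\frac{10}{\sqrt7}\sqrt{\Gamma_2}-\sqrt{\Gamma_0}.\tag{9}$$

The proof rests on four linear inequalities.

**Lemma.** *For admissible $w$:*

(a) $d_1\ge\beta s_t$ *for* $0.82\le t\le1$.

*If also $d_1\ge0$, then:*

(b) $d_{1/2}\ge d_1/4$ *and* $a_1\le a_{1/2}\le s_0$;

(c) $s_t-s_1\ge(1-t^2)(\frac74d_1+3d_{1/2})$ *for* $0\le t\le\frac18$;

(d) $s_0-s_t\ge t^2(s_0-s_1)$ *for* $0.82\le t\le1$.

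*Proof.* We match sign changes, a standard device in the theory of Chebyshev systems [20]. Suppose that a bounded function $q$ satisfies
$$(z-z_0)\,q(z)\ge0\ \ (z\le z_*),\qquad\int_{z_*}^Yq\,dz\ge0\ \ (Y>z_*).\tag{10}$$
Then $\int wq\,dz\ge0$. Indeed, $wq\ge0$ below $z_*$, while above $z_*$ the function $w$ is a positive superposition of indicator functions of intervals $[z_*,Y]$.

We use the following properties of tabulated functions.

- The first zeros of $j_2$ are 5.763 and 9.095. Its maximum, at $z=3.342$, is below 0.307.
- Below the first zero, $j_2/z^2$ decreases, and for $0<u<1$ the ratio $j_2(uz)/j_2(z)$ increases from $u^2$. Both facts follow from the product over the zeros.
- The primitive $J(x)=\int_0^xj_2=\frac12[{\rm Si}(x)-3j_1(x)]$ satisfies $0.6625<J(z_*)\le J(x)<0.969$ for $x\ge z_*$. Also $J(z_*/2)=0.1351$.
- If $\pi\le x_1\le z_*$ and $x\ge x_1$, then $1.418<{\rm Si}(x)\le{\rm Si}(x_1)$. Also ${\rm Si}(z_*/2)=1.5701$.

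**(a)** Take $q=j_2(z)-\beta j_0(tz)$. On $(0,z_*]$ the function $j_0(tz)$ decreases. The function $j_2$ is below $j_2(z_0)$ before $z_0$ and above it afterwards, because $j_2(z_*)=0.288>j_2(2.3)=0.2375$. This gives the first condition in (10). The second holds because $J(Y)\ge J(z_*)$ and $\pi<tz_*\le z_*$.

In the remaining parts we take $q=k-\lambda j_2$, with $\lambda=k(z_0)/j_2(z_0)\ge0$. Then (10) gives
$$\int wk\,dz\ge\lambda d_1.\tag{11}$$
In each case $k/j_2$ increases on an interval containing $(0,2.3]$. This fixes the sign of $q$ on that interval, and $\lambda$ is at most the value of the ratio at 2.3.

**(b)** For the following three kernels, $k/j_2$ increases up to the first zero of $j_2$. For the last two this follows from Eq. (5).

*First, $k=j_2(z/2)$.* Here $\frac14\le\lambda<0.34$, and $q\ge0$ on $[z_0,7.7]$. For $Y\ge7.7$, the integral in (10) exceeds $2(0.6625-0.1352)-0.34\times0.307>0$.

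*Second, $k=A(z/2)-A(z)$.* Here $\lambda<1.32$. Between the first zero of $j_2$ and 7.7 we have $A(z/2)>0\ge A(z)$, so again $q\ge0$ on $[z_0,7.7]$. For $Y\ge7.7$, the integral exceeds
$$2(1.418+0.6625-1.5702-0.1352)-2.32\times0.307>0.$$

*Third, $k=1-A(z/2)$.* Here $\lambda<0.54$. Beyond the first zero of $j_2$ we have $k>0.6>\lambda j_2$.

Equation (11) now gives the three claims.

**(c)** Put $Q=\frac74j_2(z)+3j_2(z/2)$ and $k_t=j_0(tz)-j_0(z)-(1-t^2)Q$. We treat three ranges.

*The range $z\le3$.* Let $y=z^2$ and $\Psi(y)=(1-j_0)/y$. Then
$$\frac{k_t}{y}=(1-t^2)\frac{k_0}{y}-t^2[\Psi(t^2y)-\Psi(y)],$$
$$k_0=\sum_{n\ge2}(-1)^n\frac{(2n+2)(3n/2-3+6n/4^n)}{(2n+3)!}\,y^n=\frac{y^2}{1120}-\frac{19y^3}{483840}+\cdots.$$
For $y\le9$, the alternating series give $-\frac1{120}\le\Psi'\le0$ and
$$\frac{d}{dy}\frac{k_t}{y}\ge\frac{63}{64}\left(\frac1{1120}-\frac{38\times9}{483840}\right)-\frac1{64\times120}>0.$$
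Since $k_t/y$ vanishes at the origin, $k_t/j_2$ is positive and increasing. Also $k_t\le k_0$ in this range, so $\lambda\le k_0(2.3)/j_2(2.3)<0.084$. Hence $\lambda j_2<0.026$ everywhere.

*The range $3\le z\le11$.* From $j_0(tz)\ge1-t^2z^2/6$ and $Q\le z^2/6$,
$$k_t\ge L\equiv1-\frac{z^2}{384}-j_0-\frac{63}{64}Q.$$

| $z$ | 3 | 3.5 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|
| $L$ | 0.0390 | 0.061 | 0.086 | 0.127 | 0.135 | 0.109 | 0.085 | 0.122 | 0.262 | 0.490 |

The representations $j_0=\int_0^1\cos zu\,du$ and $j_2=-\int_0^1P_2(u)\cos zu\,du$ give
$$|L''|\le\frac1{192}+\int_0^1u^2\left|1-\tfrac{441}{256}P_2\right|du+\frac{189}{256}\int_0^1u^2|P_2|\,du<0.006+0.200+0.118<\frac13.$$
Linear interpolation therefore errs by at most $1/96$ on the half-unit intervals and $1/24$ on the others. Thus $L>0.028$, and $q>0$ throughout this range.

*The range $Y\ge11$.* We have ${\rm Si}(tY)/t\ge8\,{\rm Si}(11/8)>9.90$. If $tY\le11/8$, this follows because ${\rm Si}(x)/x$ decreases; otherwise it follows from $1/t\ge8$. Hence
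$$\int_{z_*}^Yq\,dz>(9.90-3.85)-\left(\tfrac74+0.084\right)0.307-6(0.969-0.135)>0.$$
This proves (c).

**(d)** Put $H(x)=2+\cos x-3j_0(x)$. Differentiation in $t$ verifies
$$\frac{1-j_0(tz)}{t^2}-[1-j_0(z)]=\int_t^1H(uz)\frac{du}{u^3}.$$
It suffices to treat $k=H(uz)$ for $0.82\le u\le1$. The alternating series $H/x^2=x^2/60-x^4/1260+\cdots$ is positive and increasing for $x\le\pi$. Thus $k/j_2$ increases for $z\le\pi/u$, and $\lambda\le H(2.3)/j_2(2.3)<1.53$. For $z\ge\pi/u$, the bound $j_0(uz)<0.13$ gives $k>0.61>\lambda j_2$. ∎

*Proof of Theorem 2.* By Eq. (2), part (a) is equivalent to $\mathcal D_1\ge\beta_\eta\mathcal S_t$. Condition (7) says that $|\mathcal D_1|>\beta_\eta|\mathcal S_t|$, so $\mathcal D_1>0$. Since $\beta_\eta\ge\eta/(1-\eta)$, we also have $d_1=(1-\eta)\mathcal D_1-\eta\mathcal S_1>0$. Parts (b)–(d) therefore apply.

By (b),
$$\delta\equiv\mathcal D_{1/2}-\tfrac14\mathcal D_1=d_{1/2}-\tfrac14d_1+\tfrac14\eta(a_{1/2}-a_1)\ge0.$$
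This proves the bound on $\Gamma_{D\bar D^*}$. The triangle inequality gives
$$\sqrt{\Gamma_2}=\sqrt{\tfrac25\mathcal D_1^2+\tfrac35\mathcal D_{1/2}^2}\le\tfrac{\sqrt7}4\mathcal D_1+\sqrt{\tfrac35}\,\delta.$$

Now insert Eq. (2) into (c) at zero momentum, using $a_1=\mathcal S_1+\mathcal D_1$ and $a_{1/2}\le s_0$. Since $\frac{10}{\sqrt7}\sqrt{3/5}<3$, we obtain
$$(1+\tfrac34\eta)s_0-(1-\tfrac34\eta)\mathcal S_1\ge(\tfrac52-\tfrac34\eta)\mathcal D_1+3\delta\ge\frac{10-3\eta}{\sqrt7}\sqrt{\Gamma_2}.$$
This implies (8) for $t=1$. For $\eta=0$, part (d) extends it to $t\ge0.82$, and part (c) at nonzero momentum gives (9).

For optimality, take $w$ with two narrow peaks of equal and opposite area at $z=\sigma$ and $z=2\sigma$. Then $s_0=0$. As $\sigma\to0$, we have $s_1/d_1\to-\frac52$, $d_{1/2}/d_1\to\frac14$ and $\beta\to0$. Condition (7) holds, and the ratio of the two sides of (8) tends to one. ∎

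### X(3915) as the scalar

Here $t=1$ and $\beta<0.733$. For $\eta=0$, condition (7) holds if the $D\bar D$ branching fraction of X(3930) exceeds 13%. In the least favorable case with $\eta\le0.15$, the threshold is 41%.

This fraction is unmeasured, but Belle found $\Gamma_{\gamma\gamma}\mathcal B(D\bar D)=0.18\pm0.05\pm0.03$ keV [21]. A fraction below 13% would require a two-photon width above about 1.4 keV, more than twice that of $\chi_{c2}(1P)$.

Table III gives the bounds from Eq. (8). Using the total scalar width for $\Gamma_0$ is conservative.

**Table III.** Lower bounds on $g$. The second row shifts both widths by two standard deviations in the unfavorable direction.

| $(\Gamma_2,\Gamma_0)$ in MeV | $\eta=0$ | $\eta=0.06$ | $\eta=0.15$ |
|---|---|---|---|
| (35.2, 20) | 0.71 | 0.64 | 0.54 |
| (30.8, 28) | 0.54 | 0.49 | 0.42 |

Under (7), $d_1$ and $d_{1/2}$ have the same sign. For $\eta=0$, and up to $\Delta$, the sum rule becomes
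$$\sqrt{\tfrac34gP}=\sqrt{\tfrac{45}8\Gamma_{D\bar D}}+\sqrt{\tfrac{80}3\Gamma_{D\bar D^*}}\pm\sqrt{\Gamma_0}.\tag{12}$$
A measurement of the $D\bar D^*$ fraction of X(3930) would therefore fix $g$ up to one sign. For example, a fraction of 25% gives $g\simeq1.2$ or $2.3$. For any fraction, the Cauchy–Schwarz inequality gives $g\lesssim3.3$.

### X(3872)

Let X(3872) be a bound state of the bare $\chi_{c1}(2P)$ coupled to the meson channels. Normalization of the state gives its $c\bar c$ probability $Z$ [9,10,22]:
$$\frac1Z=1+\sum_c\int\frac{dE}{2\pi}\,\frac{\Gamma_c(E)}{(E-M_X)^2}.$$
All terms are nonnegative. We keep only the neutral S wave, with $\Gamma_c=\frac12g(p)p$, and only $p\le\Lambda=P/8$.

Let $\mu=966.6$ MeV and $\kappa=\sqrt{2\mu B}$, and let $g_*$ be the lower bound on $g(p)$ from Eq. (9). For $\eta=0$,
$$\frac1Z\ge1+\frac{\mu g_*}{2\pi\kappa}\left[\arctan\frac\Lambda\kappa-\frac{\Lambda\kappa}{\Lambda^2+\kappa^2}\right].\tag{13}$$
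The central widths give $g_*=0.688$, and therefore
$$Z<0.15\quad(B\le0.2\ {\rm MeV}),\qquad Z<0.10\quad(B\le0.1\ {\rm MeV}).\tag{14}$$
With the shifted widths of Table III, these limits become 0.19 and 0.13. No line-shape information other than $B$ is used.

A weaker bound holds without condition (7). The proof above used (7) only to obtain $d_1\ge0$, so suppose $d_1<0$. With the central widths, in units of MeV$^{1/2}$:

1. Part (a) gives $|d_1|\le0.733\sqrt{20}<3.28$, so the tensor width forces $|d_{1/2}|>7.17$.
2. Equation (11) gives $d_{1/2}\ge0.34\,d_1$, so $d_{1/2}$ is positive.
3. Applying Eq. (11) to $k_t$ gives, for $t\le\frac18$,
$$s_t>\tfrac{63}{64}(3\times7.17)-\sqrt{20}-1.834\times3.28>10.6.$$

Thus $g(p)>0.249$, and Eq. (13) gives
$$Z<\tfrac13\qquad(B\le0.2\ {\rm MeV})\tag{15}$$
for every admissible wave function and every branching fraction.

For $\eta>0$ we have proved the bound on $g$, but not Eq. (13). The leading weak-binding estimate $Z\simeq4\kappa/\mu g$ then gives values similar to Eq. (14).

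### X\*(3860) as the scalar

A nearly pure $c\bar c$ state at threshold needs a very small $g$. For $\eta=0$, $g=0$ and $t=0.82$, Theorem 2 requires
$$\Gamma_0\ge\tfrac{100}7t^5\,\Gamma_2=186\ {\rm MeV},$$
unless (7) fails, in which case $\Gamma_0>9\,\Gamma_{D\bar D}$. Belle's width is compatible with this, so our bound does not exclude X\*(3860).

The particular wave functions of [4] cannot describe the present data. They give a scalar width of 159–220 MeV near 3.92 GeV and a tensor width of 1–3 MeV. Rescaling the pair-creation strength to fit the tensor would raise the scalar width above 1.8 GeV.

## 4 Conclusion

We have shown that the $^3P_0$ amplitudes of the 2P triplet obey the sum rule (6) for any wave function with a finite sixth moment. For admissible wave functions that satisfy condition (7), they also obey the inequality (8).

A narrow scalar and a 35 MeV tensor force a strong threshold coupling in the $1^{++}$ channel. For a local transition, X(3915) and X(3930) therefore cannot be the 2P scalar and tensor while X(3872) is mainly $\chi_{c1}(2P)$. This holds for all admissible wave functions and all pair-creation strengths. The node that narrows the scalar in [6] cannot also decouple the axial state.

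These results are theorems within the model of Section 2, not within QCD. They do not cover $J$-dependent wave functions or direct meson–meson potentials such as those of [11,12], and they say nothing about X(3940). If loop corrections multiply the golden-rule widths by factors $\zeta_J$, the measured widths must first be divided by $\zeta_J$. For example, $\zeta_0=\frac12$ and $\zeta_2=1$ still give $g>0.57$ at $\eta=0$, provided (7) holds.

The most useful new measurement would be the $D\bar D^*$ branching fraction of X(3930). It would settle condition (7) and turn the bound on $g$ into the prediction (12).
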